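\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pone}{\mathcal P_1}
\newcommand{\K}{\mathcal K}
\newcommand{\En}{\mathcal E}
\newcommand{\FV}{\mathcal F_V}
\newcommand{\JV}{\mathcal J_V}
\newcommand{\IV}{\mathcal I_V}
\newcommand{\mun}{\mu^{(n)}}
\newcommand{\muun}{\mu^{(n)}_{\mathtt u}}
\newcommand{\w}{\mathtt w}
\newcommand{\lsup}{\overline{\ell}}
\newcommand{\linf}{\underline{\ell}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SC}{SC}

\title{Sum rules via large deviations:\\ a short proof of the spectral side}
\author{Claude}
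\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gamboa, Nagel and Rouault derived the Killip--Simon sum rule, and its
Laguerre and Jacobi analogues, from a large deviation principle for the
weighted spectral measure of a log-gas. The rate function is a reversed
Kullback--Leibler divergence plus one term for each outlier. We give a short
direct proof of this principle. It rests on the conditional law of one
eigenvalue given the others, and on the remark that a weak neighbourhood of a
measure can force eigenvalues to be present but cannot force them to be absent.
We need no ordering of the eigenvalues, no ratio of partition functions, no
projective limit and no auxiliary topology. Only the confinement of the
potential is used, so the one-cut and control assumptions can be dropped.
\end{abstract}

\section{Introduction}

\subsection{Sum rules and their probabilistic proofs}

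A sum rule expresses an entropy of a measure through the recursion
coefficients of its orthogonal polynomials. The model is the
Szeg\H{o}--Verblunsky theorem on the unit circle, whose history is told in
\citet{Simon}. Its counterpart on the real line is due to \citet{KS}. If $\mu$
is a probability measure with compact infinite support and Jacobi coefficients
$(a_k,b_k)_{k\ge1}$, then
\begin{equation}\label{KS}
\sum_{k\ge1}\Big(\tfrac12b_k^2+a_k^2-1-\log a_k^2\Big)
=\K(\SC\,|\,\mu)+\sum_{x\in\supp\mu,\ |x|>2}\int_2^{|x|}\sqrt{t^2-4}\,dt .
\end{equation}
Here $\SC$ is the semicircle law on $[-2,2]$, and the Kullback--Leibler
divergence $\K(\sigma\,|\,\mu)$ equals $\int\log\frac{d\sigma}{d\mu}\,d\sigma$
if $\sigma\ll\mu$ and $+\infty$ otherwise. Throughout the paper, a sum of
nonnegative terms over an arbitrary set is the supremum of its finite subsums.

\citet{GNR} recognized the two sides of \eqref{KS} as two expressions for the
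rate function of a single large deviation principle (LDP). The coefficient side
had been obtained by \citet{GR11}. The spectral side, for a general potential,
is the main theorem of \citet[Theorem 3.1]{GNR} and is our subject.

The original proof starts with an LDP for the $j$ largest and $j$ smallest
eigenvalues, which requires the asymptotics of ratios of partition functions.
These eigenvalues are coupled with the bulk of the measure by convex duality, a
step completed in \citet{GNRadd}. One then lets $j\to\infty$ by a projective
limit in a topology built for the purpose, normalizes the mass, and returns to
the weak topology. \citet{BSZ} gave a more accessible account for the circular
and Gaussian ensembles, in which the entropy comes from partitions into
intervals and a projective limit. \citet{GNRmulti} treated several cuts by a new
encoding of the measure, again with a projective limit and under a control
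assumption on the outliers.

\subsection{The idea of the proof: outline of the paper}

We estimate directly the probability that the random measure is weakly close to
a given $\mu$. This event forces an eigenvalue near each of finitely many chosen
points of $\supp\mu$. It forbids eigenvalues nowhere, because an unwanted
outlier typically has a weight of order $1/n$, which the weak topology does not
see. So we never have to locate the extreme eigenvalues. We only need the
probability that finitely many given intervals are occupied, and this follows by
resampling one eigenvalue at a time. The weights are then handled by Markov's
inequality for the upper bound and Stirling's formula for the lower bound.
Infinitely many outliers require no extra work.

The simplification lies in this reduction. The separate tools have the following
precedents. Freezing the empirical measure at speed $n$ is the method of
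\citet{GR10} and \citet{GNR}. Lemma \ref{one} is a version on the line of the
principle for a particle in a varying environment, given on compact spaces by
\citet[Theorem 4.2 of the arXiv version]{GZ}. Its two estimates, by
semicontinuity and by Jensen's inequality, are those used for extreme
eigenvalues by \citet{BG} and \citet{GNR}. The case $k=1$ of Proposition
\ref{occ} corresponds to a theorem of \citet{Bloom}, proved there under a
control assumption and through partition functions. Obtaining the reversed
divergence from finite partitions goes back to \citet{LS} and \citet{GO}, and is
the route of \citet{BSZ}. We use it for the lower bound only. Identity
\eqref{MK} is a classical case of the Markov--Krein formula for Dirichlet means
\citep[see][]{CR}. A rate written as a sum over the whole support also appears,
for the Gaussian ensemble at high temperature, in \citet{GN}.

The rest of this section describes the model and lists the classical facts that
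we use. Section \ref{secmain} states the result and Section \ref{secproof}
proves it. The Appendix contains comments on the assumptions, a calculus lemma,
and a proof of the classical concentration of the empirical measure.

\subsection{Randomization: the log-gas and its weights}

Fix $\beta=2\beta'>0$ and $-\infty\le b^-<b^+\le+\infty$. The potential
$V:\R\to(-\infty,+\infty]$ is finite and continuous on $(b^-,b^+)$ and equals
$+\infty$ off $[b^-,b^+]$. At a finite endpoint it equals its limit from inside,
which may be $+\infty$. We always assume
\begin{itemize}
\item[(A1)] Confinement: at each infinite endpoint $b^\pm$,
$\displaystyle\ \liminf_{x\to b^\pm}\frac{V(x)}{2\log|x|}>\max(1,\beta^{-1})$.
\end{itemize}
Thus $V$ is lower semicontinuous on $\R$, the integral
$m:=\int e^{-\beta'V(x)}dx$ is finite, and
\[
\psi(x):=V(x)-2\log(1+|x|)
\]
is bounded below and tends to $+\infty$ as $|x|\to\infty$.

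The eigenvalues $\lambda=(\lambda_1,\dots,\lambda_n)$, which are not ordered,
have the density
\begin{equation}\label{density}
\frac1{Z^n_V}\,e^{-n\beta'\sum_jV(\lambda_j)}\prod_{i<j}|\lambda_i-\lambda_j|^\beta .
\end{equation}
The weights $(\w_1,\dots,\w_n)$ are independent of $\lambda$ and have the
Dirichlet law $\operatorname{Dir}_n(\beta')$. As usual we write
$\w_j=\gamma_j/T$ with $T=\gamma_1+\dots+\gamma_n$, where the $\gamma_j$ are
independent gamma variables of shape $\beta'$ and scale $1$, independent of
$\lambda$. Then $T$ is gamma of shape $\beta'n$ and is independent of the
weights. The spectral measure and the empirical measure are
\[
\mun=\sum_{j=1}^n\w_j\delta_{\lambda_j},\qquad
\muun=\frac1n\sum_{j=1}^n\delta_{\lambda_j}.
\]
They belong to the space $\Pone$ of probability measures on $\R$. We write
$\mu(f)=\int f\,d\mu$ and metrize the weak topology of $\Pone$ by
\[
d(\mu,\nu)=\sup\{|\mu(f)-\nu(f)|:\ |f|\le1,\ f\text{ is $1$-Lipschitz}\}.
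\]

The energy of $\nu\in\Pone$ is $\En(\nu)=\iint W\,d\nu\,d\nu$, where
\begin{equation}\label{W}
W(x,y)=\tfrac12V(x)+\tfrac12V(y)-\log|x-y|\ \ge\ \tfrac12\psi(x)+\tfrac12\psi(y).
\end{equation}
It has a unique minimizer $\mu_V$, the equilibrium measure, which has finite
energy and compact support \citep[Theorem I.1.3]{ST}. The effective potential
and its normalized version are
\[
\JV(x)=V(x)-2\int\log|x-y|\,d\mu_V(y),\qquad \FV=\JV-\inf_\R\JV .
\]
\citet{GNR} make two more assumptions (see Section \ref{comments}).
\begin{itemize}
\item[(A2)] One cut: $\supp\mu_V$ is an interval $I=[\alpha^-,\alpha^+]$.
\item[(A3)] Control: $\FV>0$ outside $I$.
\end{itemize}

\subsection{Large deviations}\label{secld}

For a nonnegative sequence $(p_n)$ put
\[
\lsup\,p_n=\limsup_{n\to\infty}\frac{\log p_n}{\beta'n},\qquad
\linf\,p_n=\liminf_{n\to\infty}\frac{\log p_n}{\beta'n}.
\]
Probability measures $P_n$ on a metric space satisfy the LDP with speed
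$\beta'n$ and good rate function $\mathcal I\ge0$ if the sets
$\{\mathcal I\le t\}$, $t<\infty$, are compact,
$\lsup\,P_n(C)\le-\inf_C\mathcal I$ for closed $C$, and
$\linf\,P_n(G)\ge-\inf_G\mathcal I$ for open $G$. By
\citet[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, all this holds as soon as
\begin{equation}\label{local}
\inf_{G\ni x}\lsup\,P_n(G)\ \le\ -\mathcal I(x)\ \le\ \inf_{G\ni x}\linf\,P_n(G)
\qquad\text{for every }x,
\end{equation}
the infima being over open sets, and $(P_n)$ is exponentially tight, that is,
$\inf_K\lsup\,P_n(K^c)=-\infty$ with $K$ ranging over compact sets.

We also use the Donsker--Varadhan formula \citep[Lemma 6.2.13]{DZ},
\begin{equation}\label{DV}
\K(\sigma\,|\,\mu)=\sup_{f\in C_b(\R)}\big\{\sigma(f)-\log\mu(e^f)\big\}.
\end{equation}

Like the earlier proofs, ours starts from the concentration of $\muun$, a
consequence of the LDP of \citet{BAG}. Since that LDP is often stated for finite
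potentials only, we prove the form we need in the Appendix.

\begin{thm}\label{conc}
For every $\delta>0$ there is $c>0$ such that
$\PP(d(\muun,\mu_V)\ge\delta)\le e^{-cn^2}$ for all large $n$.
\end{thm}

\section{Large deviations for the spectral measure}\label{secmain}

\subsection{The main result}

\begin{thm}\label{main}
Under (A1), the sequence $(\mun)$ satisfies in $\Pone$ the LDP with speed
$\beta'n$ and good rate function
\[
\IV(\mu)=\K(\mu_V\,|\,\mu)+\sum_{x\in\supp\mu}\FV(x).
\]
Moreover, $\FV$ vanishes on $\supp\mu_V$.
\end{thm}

Under (A2), let $\mathcal S_1$ be the set of $\mu\in\Pone$ whose support has
only finitely many points outside each neighbourhood of $I$. For such a measure,
$\supp\mu\setminus I$ consists of $N^+$ points
$\lambda_1^+>\lambda_2^+>\dots>\alpha^+$ and $N^-$ points
$\lambda_1^-<\lambda_2^-<\dots<\alpha^-$, where $0\le N^\pm\le\infty$ and an
infinite sequence converges to the corresponding edge. The next statement is
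Theorem 3.1 of \citet{GNR}, whose functions $\FV^\pm$ are the restrictions of
$\FV$ to the two sides of $I$.

\begin{cor}[Gamboa, Nagel and Rouault]\label{gnr}
Under (A1), (A2) and (A3), the sequence $(\mun)$ satisfies in $\Pone$ the LDP
with speed $\beta'n$ and good rate function equal to
\[
\K(\mu_V\,|\,\mu)+\sum_{i=1}^{N^+}\FV(\lambda_i^+)+\sum_{i=1}^{N^-}\FV(\lambda_i^-)
\]
on $\mathcal S_1$ and to $+\infty$ elsewhere.
\end{cor}

\subsection{Back to the sum rules}

For $V(x)=x^2/2$ one has $\mu_V=\SC$ and
$\FV(x)=\int_2^{|x|}\sqrt{t^2-4}\,dt$ for $|x|\ge2$, so $\IV$ is the right side
of \eqref{KS}. The Jacobi coefficients of $\mun$ are then independent
\citep{DE}, and their LDP gives the left side \citep{GR11}. The identity follows
from the uniqueness of rate functions. For this deduction, and for its Laguerre
and Jacobi versions, we refer to \citet[Section 3.2]{GNR}. It is unchanged and
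plays no role below.

\section{Proofs}\label{secproof}

By Theorem \ref{conc} there are integers $n_1<n_2<\cdots$ such that
$\PP(d(\muun,\mu_V)\ge1/j)\le e^{-jn}$ for $n\ge n_j$. Put $\delta_n=1/j$ for
$n_j\le n<n_{j+1}$. Then $\delta_n\to0$, and
\begin{equation}\label{Omega}
\Omega_n:=\{d(\muun,\mu_V)<\delta_n\}\qquad\text{satisfies}\qquad
\lsup\,\PP(\Omega_n^c)=-\infty .
\end{equation}
If $\Phi:\Pone\to\R$ is continuous at $\mu_V$, then
$\Phi(\muun)=\Phi(\mu_V)+o(1)$ uniformly on $\Omega_n$.

We need one fact from calculus, proved in a few lines in Section
\ref{secsmooth}.

\begin{lem}\label{smooth}
If $Z$ and $S$ are independent bounded real random variables and $S$ has a
bounded density, then $\liminf_{r\to0}\E\log|Z+rS|\ge\E\log|Z|$.
\end{lem}

\subsection{LDP for one eigenvalue given the others}

For $x\in\R$ and $\nu\in\Pone$ let
\[
H(x,\nu)=\int\Big(V(x)-2\log\frac{|x-y|}{1+|y|}\Big)\,d\nu(y).
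\]
The integrand is lower semicontinuous in $(x,y)$ and is at least $\psi(x)$.
Hence $H(x,\nu)\ge\psi(x)$, and $H$ is lower semicontinuous on $\R\times\Pone$,
by the portmanteau theorem applied to $\delta_x\otimes\nu$. The function
$H(\cdot,\mu_V)$ differs from $\FV$ by a constant. In particular $\FV$ is lower
semicontinuous and tends to $+\infty$ as $|x|\to\infty$. Define
\[
R_n(A,\nu)=\int_Ae^{-\beta'(n-1)H(x,\nu)-\beta'V(x)}\,dx,\qquad
Q_n(A,\nu)=\frac{R_n(A,\nu)}{R_n(\R,\nu)} .
\]
The denominator is finite and positive by \eqref{Rup} and \eqref{Rlow} below. By
\eqref{density}, the conditional law of $\lambda_k$ given the other eigenvalues
is $Q_n(\cdot,\nu)$ with $\nu=\frac1{n-1}\sum_{j\ne k}\delta_{\lambda_j}$, since
the factors $1+|\lambda_j|$ cancel in the quotient.

\begin{lem}\label{one}
If $\nu_n\to\mu_V$ in $\Pone$, then $Q_n(\cdot,\nu_n)$ satisfies the LDP with
speed $\beta'n$ and good rate function $\FV$.
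\end{lem}

\begin{proof}
Let $C\subset\R$ be closed. Clearly
\begin{equation}\label{Rup}
R_n(C,\nu_n)\le m\,e^{-\beta'(n-1)\inf_CH(\cdot,\nu_n)}.
\end{equation}
Suppose that $x_n\in C$ and $H(x_n,\nu_n)\le t<\infty$ along a subsequence.
These points are bounded because $H\ge\psi$, and any limit point $x\in C$
satisfies $H(x,\mu_V)\le t$. Therefore
\begin{equation}\label{closed}
\lsup\,R_n(C,\nu_n)\le-\inf_CH(\cdot,\mu_V).
\end{equation}

Let $U\subset\R$ be open and take $x\in U$ with $H(x,\mu_V)<\infty$, so that
$V(x)<\infty$. For small $r\ne0$ of a suitable sign, the segment from $x$ to
$x+r$ lies in $U$, and $V$ is finite and continuous on it. With $S$ uniform on
$[0,1]$, Jensen's inequality gives
\begin{equation}\label{Rlow}
R_n(U,\nu_n)\ge|r|\exp\big\{-\beta'(n-1)\,\E H(x+rS,\nu_n)-\beta'\,\E V(x+rS)\big\}.
\end{equation}
The function $y\mapsto\E\log\frac{|x+rS-y|}{1+|y|}$ is continuous and tends to
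$0$ at infinity. By Fubini's theorem, $\E H(x+rS,\nu)$ is thus finite and
continuous in $\nu$, and so $\linf\,R_n(U,\nu_n)\ge-\E H(x+rS,\mu_V)$. Lemma
\ref{smooth}, with $Z=x-Y$ and $Y$ of law $\mu_V$, shows that
$\limsup\E H(x+rS,\mu_V)\le H(x,\mu_V)$ as $r\to0$ with the chosen sign.
Therefore
\begin{equation}\label{open}
\linf\,R_n(U,\nu_n)\ge-\inf_UH(\cdot,\mu_V).
\end{equation}

The choice $C=U=\R$ shows that $(\beta'n)^{-1}\log R_n(\R,\nu_n)$ converges to
$-\inf_\R H(\cdot,\mu_V)$. Subtract this limit from \eqref{closed} and
\eqref{open}.
\end{proof}

\subsection{Large deviations for a finite collection of eigenvalues}

\begin{prop}\label{occ}
Let $A_1,\dots,A_k$ be disjoint open subsets of $\R$, and let
$E_n=E_n(A_1,\dots,A_k)$ be the event that each of them contains at least one
eigenvalue. Then
\[
-\sum_{i=1}^k\inf_{A_i}\FV\ \le\ \linf\,\PP(E_n)\ \le\ \lsup\,\PP(E_n)
\ \le\ -\sum_{i=1}^k\inf_{\overline{A_i}}\FV .
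\]
\end{prop}

\begin{proof}
Put $p_{n,k}=\PP(\lambda_1\in A_1,\dots,\lambda_k\in A_k)$ and $p_{n,0}=1$. By
exchangeability, $p_{n,k}\le\PP(E_n)\le n^kp_{n,k}$, so it suffices to prove the
bounds for $p_{n,k}$.

Let $q_n^-$ and $q_n^+$ be the infimum and the supremum of $Q_n(A_k,\nu)$ over
the ball $d(\nu,\mu_V)\le\delta_n+2/n$. Lemma \ref{one}, applied to measures
$\nu_n$ that attain them up to $e^{-n^2}$, gives
\[
\linf\,q_n^-\ge-\inf_{A_k}\FV,\qquad \lsup\,q_n^+\le-\inf_{\overline{A_k}}\FV .
\]
On $\Omega_n$ the empirical measure of $(\lambda_j)_{j\ne k}$ lies in this ball.
Conditioning on these $n-1$ eigenvalues, we get
\[
q_n^-\,p_{n,k-1}-\PP(\Omega_n^c)\ \le\ p_{n,k}\ \le\ q_n^+\,p_{n,k-1}+\PP(\Omega_n^c).
\]
The result follows from \eqref{Omega} by induction on $k$.
\end{proof}

\subsection{LDP for the spectral measure: proof of Theorem \ref{main}}

We check exponential tightness, and then the two inequalities \eqref{local} at a
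fixed $\mu\in\Pone$.

\medskip
\noindent\textbf{Exponential tightness.}
The set $K_M$ of probability measures carried by $[-M,M]$ is compact.
Proposition \ref{occ} with $A_1=\{|x|>M\}$ gives
$\lsup\,\PP(\mun\notin K_M)\le-\inf_{|x|\ge M}\FV(x)$, which tends to $-\infty$
as $M\to\infty$.

\medskip
\noindent\textbf{Upper bound.}
For $g_1,\dots,g_n>0$, integrating first over $T$ gives
\begin{equation}\label{MK}
\E\Big(\sum_j\w_jg_j\Big)^{-\beta'n}
=\E\,e^{-T(\sum_j\w_jg_j-1)}
=\E\,e^{-\sum_j\gamma_j(g_j-1)}=\prod_jg_j^{-\beta'} .
\end{equation}
Let $f\in C_b(\R)$ and $g_j=e^{f(\lambda_j)}$. By Markov's inequality, for $t>0$,
\begin{equation}\label{markov}
\PP\big(\mun(e^f)<t\ \big|\ \lambda\big)\le\exp\big\{\beta'n\big(\log t-\muun(f)\big)\big\}.
\end{equation}
Take distinct points $x_1,\dots,x_k\in\supp\mu$, and $\varepsilon>0$ so small
that the intervals $A_i=(x_i-\varepsilon,x_i+\varepsilon)$ are disjoint. The set
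\[
G=\big\{\nu\in\Pone:\ \nu(e^f)<e^\varepsilon\mu(e^f),\ \ \nu(A_i)>0\text{ for }1\le i\le k\big\}
\]
is an open neighbourhood of $\mu$, and $\mun\in G$ implies
$E_n=E_n(A_1,\dots,A_k)$. Integrating \eqref{markov} over $E_n\cap\Omega_n$, we
obtain
\[
\PP(\mun\in G)\le\PP(\Omega_n^c)+
\PP(E_n)\exp\big\{\beta'n\big(\varepsilon+\log\mu(e^f)-\mu_V(f)+o(1)\big)\big\}.
\]
Apply Proposition \ref{occ} and let $\varepsilon\to0$. As $\FV$ is lower
semicontinuous,
\[
\inf_{G\ni\mu}\lsup\,\PP(\mun\in G)\le-\big(\mu_V(f)-\log\mu(e^f)\big)-\sum_{i=1}^k\FV(x_i).
\]
By \eqref{DV}, the infimum of the right side over $f$ and over finite subsets of
$\supp\mu$ is $-\IV(\mu)$.

\medskip
\noindent\textbf{Lower bound.}
We may assume that $\IV(\mu)<\infty$, so that $\mu_V\ll\mu$. Fix
$\varepsilon>0$. Cut $\R$ at finitely many points which are not atoms of $\mu$,
in such a way that the bounded open pieces have length at most $\varepsilon$ and
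the two unbounded ones have total $\mu$-mass at most $\varepsilon$. Let
$A_1,\dots,A_k$ be the open pieces of positive $\mu$-mass, and let $A_0$ be the
rest of $\R$. For $0\le i\le k$ put
\[
t_i=\mu(A_i),\quad s_i=\mu_V(A_i),\quad N_i=\#\{j:\lambda_j\in A_i\},\quad
X_i=\frac1{\beta'n}\sum_{j:\,\lambda_j\in A_i}\gamma_j .
\]
Then $s_0=t_0=0$. The cut points are $\mu_V$-null, so $N_i/n=s_i+o(1)$ uniformly
on $\Omega_n$.

A measure giving mass $t_i$ to each $A_i$ is within distance $3\varepsilon$ of
$\mu$, because a test function oscillates by at most $\varepsilon$ on a bounded
piece and by at most $2$ on an unbounded one. Adjusting the masses of the
pieces, we deduce that
$d(\nu,\mu)\le3\varepsilon+\sum_{i=0}^k|\nu(A_i)-t_i|$ for all $\nu\in\Pone$.
Since $\mun(A_i)=X_i/(X_0+\dots+X_k)$ and $\sum t_i=1$, there is $\eta>0$ such
that
\begin{equation}\label{box}
\max_{0\le i\le k}|X_i-t_i|<\eta\quad\Longrightarrow\quad d(\mun,\mu)<4\varepsilon .
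\end{equation}

Condition on a configuration $\lambda$ in $E_n\cap\Omega_n$, where
$E_n=E_n(A_1,\dots,A_k)$. All error terms below are uniform in such $\lambda$.
The $X_i$ are now independent. The variable $X_0\ge0$ has mean $N_0/n=o(1)$, so
$\PP(X_0<\eta\,|\,\lambda)=1-o(1)$. For $i\ge1$ we have $1\le N_i\le n$, and
Stirling's formula gives
$\log\Gamma(\beta'N_i)=\beta'N_i\log(\beta'N_i)-\beta'N_i+O(\log n)$. With
$0\log0=0$, the density of $X_i$ is therefore
\[
\frac{(\beta'n)^{\beta'N_i}}{\Gamma(\beta'N_i)}\,u^{\beta'N_i-1}e^{-\beta'nu}
=\exp\Big\{-\beta'n\Big(u-s_i+s_i\log\frac{s_i}u+o(1)\Big)\Big\},
\]
locally uniformly in $u>0$. Integrate over $[t_i,t_i+1/n]$ and multiply over
$i$. By \eqref{box} and $\sum(t_i-s_i)=0$,
\[
\PP\big(d(\mun,\mu)<4\varepsilon\ \big|\ \lambda\big)\ge
\exp\Big\{-\beta'n\Big(\sum_{i=1}^ks_i\log\frac{s_i}{t_i}+o(1)\Big)\Big\}.
\]
Now integrate over $E_n\cap\Omega_n$. Proposition \ref{occ} and \eqref{Omega}
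give
\[
\linf\,\PP\big(d(\mun,\mu)<4\varepsilon\big)\ge
-\sum_{i=1}^ks_i\log\frac{s_i}{t_i}-\sum_{i=1}^k\inf_{A_i}\FV .
\]
The first sum is at most $\K(\mu_V\,|\,\mu)$, by Jensen's inequality for
$u\log u$ applied to $d\mu_V/d\mu$ on each $A_i$. The second is at most
$\sum_{x\in\supp\mu}\FV(x)$, because $A_1,\dots,A_k$ are disjoint and each meets
$\supp\mu$. So the right side is at least $-\IV(\mu)$ for every $\varepsilon$,
and the LDP is proved.

\medskip
\noindent\textbf{Vanishing of $\FV$ on the support.}
Let $A$ be an open interval containing a point $x\in\supp\mu_V$. Then
$\Omega_n\subset E_n(A)$ for large $n$, so $\inf_{\overline A}\FV=0$ by
Proposition \ref{occ}. Shrinking $A$ to $x$ gives $\FV(x)=0$, by lower
semicontinuity. \qed

\subsection{The one-cut case: proof of Corollary \ref{gnr}}

Since $\FV=0$ on $I$, the function $\IV$ has the stated form on $\mathcal S_1$.
If $\mu\notin\mathcal S_1$, then for some $\varepsilon>0$ the closed set
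$\{x:\operatorname{dist}(x,I)\ge\varepsilon\}$ contains infinitely many points of
$\supp\mu$. On this set $\FV$ is bounded away from $0$, because it is positive
there by (A3) and has compact level sets. Hence $\IV(\mu)=\infty$. \qed

\section{Appendix}

\subsection{Comments on the assumptions}\label{comments}

\begin{enumerate}
\item \citet{GNR} phrase (A3) by requiring that, on
$(b^-,b^+)\setminus(\alpha^-,\alpha^+)$, the minimum of $\JV$ be reached only at
the boundary. They use it in the form stated above (see the proof of their Lemma
5.3), and this reading is forced. Indeed, if $\FV$ vanished at a finite endpoint
$b^+>\alpha^+$, Theorem \ref{main} would still apply, and would give a finite
rate to some measures whose atoms accumulate at $b^+$. Such measures are not in
$\mathcal S_1$.

\item In (A1) one may replace $\max(1,\beta^{-1})$ by $1$, as in
\citet{GNRmulti}. The term $\beta^{-1}$ only ensures $m<\infty$, which is used
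in \eqref{Rup} and \eqref{last}. Under the weaker condition,
$\int e^{-\beta'(V+p\psi)}dx$ is finite for some $p>0$ and can replace $m$. For
$n>p+1$ it suffices to insert in these two bounds, respectively,
\[
(n-1)H\ge(n-1-p)H+p\psi,\qquad
n^2\En_n\ge n^2\Big(1-\frac p{n-1}\Big)\En_n+p\sum_j\psi(\lambda_j),
\]
with $\En_n$ as in Section \ref{secconc}.
\end{enumerate}

\subsection{Proof of Lemma \ref{smooth}}\label{secsmooth}

We may assume that $\E\log|Z|>-\infty$, so that $Z\ne0$ almost surely. Then
\[
\E\log|Z+rS|=\E\log|Z|+\E\,\varphi(r/Z),\qquad\varphi(u):=\E\log|1+uS| .
\]
As $S$ is bounded, $\varphi(u)\to0$ when $u\to0$. If $D$ bounds the density of
$S$, then for $u\ne0$
\[
\varphi(u)=\log|u|+\E\log|S+1/u|\ge\log|u|+D\int_{-1}^1\log|t|\,dt=\log|u|-2D .
\]
So $\varphi$ is bounded below on $\R$, and Fatou's lemma gives
$\liminf_{r\to0}\E\,\varphi(r/Z)\ge0$. \qed

\subsection{Proof of Theorem \ref{conc}}\label{secconc}

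This is the usual argument; compare \citet[Section 2.6]{AGZ}. With
$\En_n(\lambda)=n^{-2}\sum_{i\ne j}W(\lambda_i,\lambda_j)$, the density
\eqref{density} is
$(Z_V^n)^{-1}e^{-\beta'n^2\En_n(\lambda)}\prod_je^{-\beta'V(\lambda_j)}$. Hence
\begin{equation}\label{last}
\PP\big(d(\muun,\mu_V)\ge\delta\big)\le\frac{m^ne^{-\beta'n^2e_n}}{Z^n_V},
\qquad e_n:=\inf\{\En_n(\lambda):d(\muun,\mu_V)\ge\delta\}.
\end{equation}
It suffices to show that $\liminf e_n>\En(\mu_V)$ and that
$\liminf(\beta'n^2)^{-1}\log Z_V^n\ge-\En(\mu_V)$.

If the first claim fails, then along a subsequence there are configurations with
$d(\muun,\mu_V)\ge\delta$ and $\limsup\En_n\le\En(\mu_V)$. By \eqref{W},
$\En_n\ge(1-1/n)\muun(\psi)$, so their empirical measures are tight and have a
limit point $\nu\ne\mu_V$. For every $M>0$,
\[
\iint\min(W,M)\,d\muun\,d\muun\le\En_n+M/n .
\]
Since $W$ is lower semicontinuous and bounded below, letting $n\to\infty$ and
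then $M\to\infty$ gives $\En(\nu)\le\En(\mu_V)$. This contradicts the uniqueness
of the minimizer.

For the second claim, let $\rho$ be a bounded probability density with compact
support in $(b^-,b^+)$. Jensen's inequality with respect to $\rho^{\otimes n}$
gives
\[
\log Z_V^n\ge-\beta'n(n-1)\,\En(\rho\,dx)-n\int(\beta'V+\log\rho)\,\rho\,dx .
\]
It remains to make $\En(\rho\,dx)$ close to $\En(\mu_V)$. Having finite energy,
$\mu_V$ has no atoms and is carried by $(b^-,b^+)$. Let $\nu$ be $\mu_V$
conditioned on a compact subinterval of $(b^-,b^+)$. By dominated convergence,
$\En(\nu)\to\En(\mu_V)$ as the subinterval increases to $(b^-,b^+)$. Fix such a
$\nu$, and take independent variables $Y,Y'$ of law $\nu$ and $S,S'$ uniform on
$[0,1]$. For small $r>0$, the density $\rho_r$ of $Y+rS$ is of the required
kind, and
\[
\En(\rho_r\,dx)=\E V(Y+rS)-\E\log|Y-Y'+r(S-S')| .
\]
By the continuity of $V$ and Lemma \ref{smooth},
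$\limsup_{r\downarrow0}\En(\rho_r\,dx)\le\En(\nu)$. \qed

\end{document}
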